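\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\cR{\mathcal R}
\newcommand\cV{\mathcal V}
\newcommand\cK{\mathcal K}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\rmi{\mathrm i}
\newcommand\rmd{\mathrm d}
\newcommand\rme{\mathrm e}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\grad{grad}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title{Separability of the Kerr--Sen perturbation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the linearised field equations at the Kerr--Sen black hole, where the metric, the Maxwell field, the dilaton and the axion are all coupled. We show that they separate, with no smallness assumption on the charge or the rotation. We construct a Carter operator for the full system and prove that its eigenmodes are complete and are finite sums of products. We then obtain explicit decoupled radial and angular equations of second order, labelled by the roots of one cubic.
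\end{abstract}

\section{Introduction}

The Kerr--Sen solution \cite{Sen92} is the rotating charged black hole of low energy heterotic string theory, that is, of Einstein--Maxwell--dilaton--axion gravity. Its Einstein metric is
\[
-\frac{\Delta}{\Sigma_b}(\rmd t-a\sin^2\theta\,\rmd\varphi)^2
+\Sigma_b\Big(\frac{\rmd r^2}{\Delta}+\rmd\theta^2\Big)
+\frac{\sin^2\theta}{\Sigma_b}\big((r^2+2br+a^2)\rmd\varphi-a\,\rmd t\big)^2 ,
\]
where
\[
\Delta=r^2-2Mr+a^2,\quad y=a\cos\theta,\quad \Sigma=r^2+y^2,\quad
\Sigma_b=\Sigma+2br,
\]
and $b=M\sinh^2(\alpha/2)$. The mass is $M+b$, and $\alpha$ measures the charge. We assume throughout that $0<a<M$, so the hole is rotating and subextremal. A \emph{mode} is a perturbation proportional to $\rme^{-\rmi\omega t+\rmi m\varphi}$. The problem is to decide whether the equations for modes, which are partial differential equations in $(r,\theta)$, reduce to ordinary ones.

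For $\alpha=0$ this was done by Teukolsky \cite{Teu}. For $\alpha\neq0$ the metric is not algebraically special \cite{Bur}, and his method does not apply. Separation is known for geodesics and for scalar, spinor and vector test fields \cite{WC,HKWY,Cay}. The coupled problem was long open even for the Kerr--Newman black hole, where it was solved recently by Hintz \cite{Hintz}.

\begin{theorem}
On a subextremal Kerr--Newman black hole with non-zero charge, Chandrasekhar's first order systems for the radiative variables separate after an explicit invertible change of unknowns.
\end{theorem}

The underlying symmetry operator was found in \cite{DS2}. Perturbations of Myers--Perry black holes, and of black holes of five dimensional supergravity, were separated in \cite{ZL,Santos,STU5}. The result closest to our method is due to Dias and Santos \cite{DS1}; see also \cite{GSW}.

\begin{theorem}\label{thm:DS}
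The equations of a massive spin two field on the Kerr background admit symmetry operators of first and second order, built from the principal tensor, and they separate.
\end{theorem}

To our knowledge no separation has been obtained for the Kerr--Sen black hole, and our aim is to give one. For $\alpha\omega\neq0$ and a constant $\lambda$ put
\begin{equation}\label{eq:par}
\begin{gathered}
T=-\rmi\omega\cosh^2\frac\alpha2,\qquad w=\rmi\omega\sinh^2\frac\alpha2,\qquad
\tau=T-w,\qquad \mu^2=-4Tw,\\
\Lambda=\lambda-1-\frac Tw+2w(a^2T+\rmi am),\qquad
Q_0=a^2\tau+\rmi am+\frac{T+w}{4w^2}.
\end{gathered}
\end{equation}
Let $\nu$ be a root of
\begin{equation}\label{eq:cubic}
\mu^2\nu^3+\tau\nu^2-\Lambda\nu-Q_0=0 .
\end{equation}
For $s=\pm1$ the \emph{radial equation} is
\begin{equation}\label{eq:ode}
(x^2-\nu^2)\frac{\rmd}{\rmd r}\Big(\frac{\Delta}{x^2-\nu^2}\frac{\rmd R}{\rmd r}\Big)
+\Big(\frac{2\nu Q}{x^2-\nu^2}-\frac{Q^2}{\Delta}+\mu^2x^2-\Lambda\Big)R=0,
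\end{equation}
where
\[
x=r-\frac{s}{2w},\qquad Q=T(r^2+a^2)-w\Delta+\rmi am+s(r-M).
\]
The \emph{angular equation} is \eqref{eq:ode} with $M=0$ and $r=\rmi a\cos\theta$. The gauge condition below uses the wave operator $\Box$ defined in Section~3.

\begin{theorem}\label{thm:main}
Let $\alpha\neq0$, $\omega\in\C\setminus\{0\}$ and $m\in\Z$.
\begin{enumerate}
\item The linearised field equations at the Kerr--Sen solution commute with the second order operator $C$ given by \eqref{eq:C}. It has a scalar principal symbol of Carter type and preserves pure gauge perturbations.
\item Every local mode solution $\psi$ with $\Box\psi=0$ and $C\psi=\lambda\psi$ has components which are finite sums of products $R(r)S(\theta)$, divided by a power of $\Sigma$. Modulo gauge these solutions form a space $\cV_\lambda$ of dimension $24$.
\item Let the roots of \eqref{eq:cubic} be simple, which excludes at most three values of $\lambda$. Then $\cV_\lambda=\bigoplus_\nu\cV_{\lambda,\nu}$. Leading asymptotic coefficients identify $\cV_{\lambda,\nu}$ with two copies of the solution space of the radial equations for $s=1$ and $s=-1$. They also identify it with two copies of that of the angular equations with the same $\nu$. These identifications commute with analytic continuation in $r$ and in $\theta$, respectively.
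\item Every mode solution which is smooth on a shell $r_1<r<r_2$ outside the horizon is gauge equivalent to one with $\Box\psi=0$. The latter is uniquely determined by its spectral components with respect to $C$. Each component is a smooth solution, is annihilated by a power of $C-\lambda$ for some $\lambda$, and has the product form in part~2.
\end{enumerate}
\end{theorem}

Section~2 collects known facts. In Section~3 we write the variational equations as equations on the Kerr background with one extra parameter. The operator $C$ is constructed in Section~4. In Section~5 we show that local solutions at the complex singularity $\Sigma=0$ contain no logarithms, and deduce the product form. The equations are decoupled in Section~6, and completeness is proved in Section~7.

Except for Section~6, the arguments cover the larger family with two independent charges \cite{Sen95}. We do not study mode stability. Nor do we write the fields in closed form in terms of solutions of \eqref{eq:ode}; they are recovered by integrating the ordinary systems of Lemma~\ref{lem:finite}.

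\section{Theory}

We first recall the geometry of the Kerr metric $g$ with parameters $M,a$, see \cite{FKK}. Vectors are identified with covectors, and two-forms with skew matrices, by
\[
(u\wedge v)q=(v\cdot q)u-(u\cdot q)v,\qquad \langle X,Y\rangle=-\tfrac12\tr XY .
\]
Thus $\langle X,u\wedge v\rangle=u\cdot Xv$. A repeated index $i$ denotes a trace over an orthonormal frame, and braces denote an anticommutator. The curvature operator is $\cR(u\wedge v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$. We use the frame
\[
e_0=\frac{(r^2+a^2)\partial_t+a\partial_\varphi}{\sqrt{\Delta\Sigma}},\quad
e_1=\sqrt{\frac\Delta\Sigma}\,\partial_r,\quad
e_2=\frac{\partial_\theta}{\sqrt\Sigma},\quad
e_3=\frac{a\sin^2\theta\,\partial_t+\partial_\varphi}{\sqrt\Sigma\sin\theta},
\]
and put $\beta=e_0\wedge e_1$, $\varrho=e_2\wedge e_3$. The principal tensor $h=y\varrho-r\beta$ and the Killing field $\xi=\partial_t=(\sqrt\Delta\,e_0-a\sin\theta\,e_3)/\sqrt\Sigma$ satisfy
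\begin{equation}\label{eq:h}
\nabla_vh=v\wedge\xi,\qquad \nabla_v\xi=Fv,\qquad \nabla_vF=\cR(v\wedge\xi),
\end{equation}
with $F$ skew. The integrability condition of the first equation, its adjoint and its trace give
\begin{equation}\label{eq:int}
\begin{gathered}
[h,\cR(X)]=\cR([h,X])=[F,X],\qquad [F,h]=0,\\
\cR(v\wedge e_i)he_i=\cR(h)v=-2Fv .
\end{gathered}
\end{equation}

Put $\zeta=y+\rmi r$ and $J_1=\varrho+\rmi\beta$. Complete $J_1$ to a triple of skew matrices, constant in the frame, with $J_j^2=-1$ and $J_1J_2=J_3$. The label $+$ marks the self-dual part, which lies in their span. Formulae for the part labelled $-$ follow by changing $\rmi$ to $-\rmi$. With $\Psi=\rmi M/\zeta^3$ we have
\[
h_+=\tfrac12\zeta J_1,\qquad F_+=\Psi h_+,\qquad n:=\grad\zeta=J_1\xi,\qquad \xi^2+\tr hF=-1,
\]
and $\cR$ has the eigenvalues $-2\Psi,\Psi,\Psi$ on $J_1,J_2,J_3$. The connection matrix of the frame is $\Gamma^0+\Gamma^++\Gamma^-$, where
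\begin{equation}\label{eq:Gamma}
\begin{aligned}
\Gamma^+(v)&=\frac1{2\zeta}\big[-(v\cdot J_1n)J_1+(v\cdot J_2n)J_2+(v\cdot J_3n)J_3\big],\\
\Gamma^0(v)&=\frac{r-M}{\sqrt{\Delta\Sigma}}\,v^0\beta-\frac{\cot\theta}{\sqrt\Sigma}\,v^3\varrho .
\end{aligned}
\end{equation}

Next we recall some facts on linear equations. If a flat system has a logarithmic pole along a smooth curve $\zeta=0$, its solutions are finite sums of terms $\zeta^\rho(\log\zeta)^jf$ with $f$ holomorphic \cite{Del}. We call such functions \emph{moderate}. At infinity we use the following case of the classical asymptotic theory \cite{Wasow,Sib}.

\begin{theorem}\label{thm:asym}
Consider the vector equation
\[
f''+2z^{-1}f'-(p^2+cz^{-1})f=z^{-2}(Af+Bf'),
\]
where $p\ne0$ and $c$ are scalars and $A,B$ are holomorphic at infinity. Take two rays close to a ray $\operatorname{Re}pz=0$, on which $\pm\operatorname{Re}pz>0$ respectively. Then the limits $f^\pm$ of $z^{1\mp c/2p}\rme^{\mp pz}f$ along them exist, and the same limits for $f'$ are $\pm pf^\pm$. The map $f\mapsto(f^+,f^-)$ is an isomorphism which depends holomorphically on holomorphic parameters.
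\end{theorem}

In Section~7 we use two more results. By Malgrange's theorem \cite{Mal}, an elliptic operator with analytic coefficients on a connected non-compact manifold is surjective on smooth sections. By Keldysh's theorem \cite{GK}, a relatively compact perturbation of a self-adjoint operator with resolvent in a Schatten class has discrete spectrum and a complete system of root vectors.

The following observation will twice replace a long computation.

\begin{lemma}\label{lem:five}
Let $Z$ be an operator of order at most one on two-tensors. Assume that $Z$ and its formal adjoint each annihilate the ranges of two first order operators with symbols $v\mapsto k\otimes v$ and $v\mapsto v\otimes k$. Then the first order symbol of $Z$ is given by a five-form. If this form vanishes, then $Z=0$.
\end{lemma}
\begin{proof}
The symbol $Z^{cabde}k_c$ vanishes when any of its four free indices is contracted with $k$. So $Z^{cabde}$ is skew in $c$ and each other index, hence totally skew. If it vanishes, then $Z$ has order zero and kills every $k\otimes v$.
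\end{proof}

\section{Background solution and variational equations}

We add a fifth coordinate $z$ and use the action
\begin{equation}\label{eq:action}
\int\rme^{-2\Phi}\Big(\mathrm{Scal}_G+4|\rmd\Phi|^2-\tfrac1{12}(\rmd B)_{ABC}(\rmd B)^{ABC}\Big)\mathrm{vol}_G .
\end{equation}
Einstein--Maxwell--dilaton--axion gravity is its standard consistent truncation to fields which do not depend on $z$ and satisfy $(G+B)(\cdot,\partial_z)=\rmd z$.

On sums of vectors and one-forms we use the pairing $\frac12(\chi(Y)+\chi'(X))$ of $X+\chi$ and $Y+\chi'$, and the bracket
\[
[X+\chi,Y+\chi']=[X,Y]+\mathcal L_X\chi'-\iota_Y\rmd\chi .
\]
The pair $(G,B)$ is encoded by the two orthogonal subbundles $\{X+(B\pm G)(X,\cdot)\}$. For $G=g+\rmd z^2$ and $B=0$ they have the frames $e_A\pm e_A^\flat$, where $A=0,\dots,3,z$ and $e_z=\partial_z$.

Let $O$ be the product of the boosts with parameters $\delta_\pm$ in the planes spanned by $\partial_t\mp\rmd t$ and $\partial_z\pm\rmd z$. The frames $E^\pm_A=O(e_A\pm e_A^\flat)$, with the density $\rme^{-2\Phi}\mathrm{vol}_G$ kept fixed, define a new solution \cite{HS,Sen95}. For $\delta_+=\alpha$, $\delta_-=0$ it is the Kerr--Sen solution \cite{Sen92}. Define constant vector fields by
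\[
T\mp w=\cosh\delta_\pm\,\partial_t+\sinh\delta_\pm\,\partial_z,\qquad
\mu_\pm=\sinh\delta_\pm\,\partial_t+\cosh\delta_\pm\,\partial_z .
\]
The vector parts of $E_A^\pm$ are then the two $G$-orthonormal frames
\begin{equation}\label{eq:X}
X_a^\pm=e_a|_{\partial_t\to T}\pm\xi_aw,\qquad X_z^\pm=\mu_\pm .
\end{equation}
On fields proportional to $\rme^{-\rmi\omega t+\rmi kz}$ the operators $T,w,\mu_\pm$ are numbers, and
\begin{equation}\label{eq:level}
(T\mp w)^2-\mu_\pm^2=k^2-\omega^2=:p^2 .
\end{equation}
For Kerr--Sen modes $k=0$, $\mu_-=0$, $\mu_+=\mu$, and $T,w$ are given by \eqref{eq:par}.

We describe a perturbation by $\gamma_{AB}=\delta(G+B)(X_A^+,X_B^-)$ and by the relative variation $\sigma$ of the density. We call $A$ the left index and $B$ the right index. The truncation above reads $\gamma_{Az}=0$. We regard $\gamma_{ab}$, $\gamma_{az}$, $\gamma_{zb}$, $\gamma_{zz}$ and $\sigma$ as frame components of tensors on the \emph{Kerr} spacetime on which $\mathcal L_\xi=T$.

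For a matrix $X$, let $X_L$ and $X_R$ be its actions on the left and right index, taken to be zero if that index is absent or equals $z$. Put $\hat X=X_L+X_R$. A symmetric operator $W$ on two-forms acts on two-tensors by
\[
(W\gamma)(u,\cdot)=W(u\wedge e_i)\,\gamma(e_i,\cdot),
\]
and by zero on vectors and scalars. This action is symmetric and commutes with transposition.

The left and right gradients are
\[
D_A=(\nabla_a+w\xi_a,\ \mu_+),\qquad \bar D_B=(\nabla_b-w\xi_b,\ \mu_-).
\]
Each is applied to fields which lack the corresponding index. The divergences $D\cdot$ and $\bar D\cdot$ contract that index. Since $g$ is Ricci flat and $\xi$ is Killing, left operations commute with right ones. Put
\[
H=\nabla^2+2\cR-2w(F_L-F_R)+w^2\xi^2,\qquad \Box=H+\tfrac12(\mu_+^2+\mu_-^2).
\]
From $\mathcal L_\xi=\nabla_\xi-\hat F$ and \eqref{eq:level} we get $\Box=D\cdot D$ on fields with no left index, and $\Box=\bar D\cdot\bar D$ on fields with no right index.

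The next equations have the shape familiar from double field theory \cite{Siegel,HZ,HM}, where $w$ is a winding number.

\begin{lemma}\label{lem:ve}
The gauge perturbations are
\begin{equation}\label{eq:gauge}
\gamma=D\bar\epsilon+\bar D\epsilon,\qquad \sigma=\tfrac12(D\cdot\epsilon+\bar D\cdot\bar\epsilon),
\end{equation}
and the variational equations of \eqref{eq:action} are
\begin{equation}\label{eq:ve}
\Box\gamma-D(D\cdot\gamma)-\bar D(\bar D\cdot\gamma)+2D\bar D\sigma=0,\qquad
D\cdot\bar D\cdot\gamma-2\Box\sigma=0 .
\end{equation}
\end{lemma}
\begin{proof}
A gauge transformation is the bracket with $\Xi=\frac12(\epsilon^AE_A^++\bar\epsilon^BE_B^-)$, and $\gamma_{AB}$ is twice the pairing of $[\Xi,E_A^+]$ with $E_B^-$. This equals $X_A^+\bar\epsilon_B+X_B^-\epsilon_A$ plus terms formed from the structure functions of the frames $E^\pm$. These functions do not depend on $O$, because $O$ preserves the bracket of sections independent of $t,z$. For $O=1$ the result is $\nabla_A\bar\epsilon_B+\nabla_B\epsilon_A$. By \eqref{eq:X}, the divergences of the $X_A^\pm$ with respect to the density do not depend on $O$ either. This proves \eqref{eq:gauge}.

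The first variation of the action is the integral of $\sigma\mathcal S-\gamma\cdot\mathcal B$ against the density, where
\begin{align*}
\mathcal S&=\mathrm{Scal}+4\nabla^2\Phi-4|\rmd\Phi|^2-\tfrac1{12}(\rmd B)_{ABC}(\rmd B)^{ABC},\\
\mathcal B&=\mathrm{Ric}-\tfrac14(\rmd B)^2-\tfrac12\operatorname{div}\rmd B+2\nabla\nabla\Phi+\iota_{\nabla\Phi}\rmd B
\end{align*}
are computed with $G$. For $\gamma=0$ we have $\delta\Phi=-\sigma/2$. Then $\delta\mathcal S=-2\Box\sigma$, and $-\delta\mathcal B=\nabla\nabla\sigma+\frac12\iota_{\nabla\sigma}\rmd B$. The last expression is the gauge variation of $G+B$ with $\bar\epsilon=\bar D\sigma$, so it equals $D\bar D\sigma$. Since the Hessian of the action is symmetric, the second equation in \eqref{eq:ve} is $\delta\mathcal S=0$.

Let $Z$ be the difference between $-2\delta\mathcal B$ and the left side of the first equation. We have just seen that it does not involve $\sigma$. At $\sigma=0$ we have $\delta\Phi=\frac14\tr\delta G$, and the usual formula for $\delta\mathrm{Ric}$ shows that the second order symbols agree. So $Z$ has order at most one, and it is formally symmetric as an operator in five variables.

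The operator $H$ commutes with $D$ and $\bar D$ by Lemma~\ref{lem:comm}, whose proof does not use the present lemma. Hence both expressions vanish on \eqref{eq:gauge}, and Lemma~\ref{lem:five} applies to $Z$. The whole construction is invariant under translations of $(t,\varphi,z)$ and under $(t,\varphi,z)\mapsto(-t,-\varphi,-z)$. No non-zero five-form has these symmetries, so $Z=0$.
\end{proof}

\section{The Carter operator}

Put
\begin{equation}\label{eq:data}
\begin{aligned}
K&=h^2+\langle h,h\rangle,\qquad \eta=K\xi=a^2\partial_t+a\partial_\varphi,\\
I(v)&=h\xi\wedge v+hv\wedge\xi-2(\xi\cdot v)h,\qquad N=FK-\tfrac12I(\xi),\\
U&=2\xi\xi^{\mathsf T}+2hF-\xi^2+1,\\
\tfrac12W(X)&=\cR\big(\langle h,h\rangle X+hXh\big)+2\langle F,X\rangle h+\{hF-\xi\xi^{\mathsf T},X\}+\xi^2X .
\end{aligned}
\end{equation}
Here $K$ is Carter's Killing tensor. It equals $y^2$ on $e_0,e_1$ and $-r^2$ on $e_2,e_3$. We have
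\[
hXh=-\langle h,X\rangle h+\rmi ry(X_+-X_-)
\]
and $\cR(h)=-2F$, so $W$ is symmetric. We define
\begin{equation}\label{eq:C}
C=\nabla_aK^{ab}\nabla_b+\hat I^a\nabla_a+\nabla_a\hat I^a+\hat U+W-2w(N_L-N_R)+w^2\,\xi\cdot\eta .
\end{equation}
The first order term corresponds to R\"udiger's integral for a spinning particle \cite{Rud}. For $w=0$ and symmetric transverse traceless tensors, an operator of this kind is the second order operator of Theorem~\ref{thm:DS}.

\begin{lemma}\label{lem:comm}
The operators $H$ and $C$ commute with both gradients, with both divergences, and with each other.
\end{lemma}
\begin{proof}
The constants $\mu_\pm$ play no role, so we work in four dimensions. From \eqref{eq:h},
\begin{align*}
(\nabla_vK)u={}&2(v\cdot h\xi)u-(u\cdot h\xi)v-(u\cdot v)h\xi+(u\cdot hv)\xi+(u\cdot\xi)hv,\\
(\nabla_uI)(v)={}&\xi^2u\wedge v-(u\cdot\xi)\xi\wedge v-(v\cdot\xi)u\wedge\xi\\
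&+hFu\wedge v+hv\wedge Fu+2(u\cdot Fv)h .
\end{align*}
Substitution gives
\begin{gather}
\grad K(u,v)=I(u)v+I(v)u,\qquad (\nabla_iI)(u)e_i=Uu,\label{eq:i1}\\
2\cR(u\wedge Kv)+2(\nabla_uI)(v)=W(u\wedge v),\label{eq:i2}\\
e_i\wedge(\nabla_iK)u+I(e_i)u\wedge e_i=4[h,\xi\wedge u],\qquad
(\nabla^2I)(u)=-4[F,\xi\wedge u],\label{eq:i3}\\
\nabla_v\eta=Nv,\qquad \nabla_v\big(I(\xi)\big)=2I(Fv).\label{eq:i4}
\end{gather}
For \eqref{eq:i2} we used $u\wedge h^2v=[h,u\wedge hv]-hu\wedge hv$ and \eqref{eq:int}. For \eqref{eq:i3} we used $\nabla^2h=-2F$ and $\nabla^2\xi=0$. We also need
\begin{equation}\label{eq:i5}
\nabla_vU+\{I(e_i),\cR(v\wedge e_i)\}=0 .
\end{equation}
Indeed, for a vector $q$,
\begin{align*}
I(e_i)q\cdot\cR(v\wedge e_i)q
={}&\langle\cR(v\wedge q),h\xi\wedge q\rangle+\langle\cR(v\wedge hq),\xi\wedge q\rangle\\
&-2\langle\cR(v\wedge\xi),hq\wedge q\rangle+2(\xi\cdot q)(q\cdot Fv).
\end{align*}
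Write $h\xi\wedge q=[h,\xi\wedge q]-\xi\wedge hq$, and apply \eqref{eq:int} and the Bianchi identity. The right side becomes
\[
(v\cdot F\xi)q^2-(v\cdot q)(q\cdot F\xi)+3(\xi\cdot q)(q\cdot Fv)-hq\cdot\cR(v\wedge\xi)q .
\]
By \eqref{eq:h} this is $\frac12q\cdot(\nabla_vU)q$, which proves \eqref{eq:i5}.

Now let $\psi$ have no left index. Regard $D=\nabla+w\xi$ as a connection on such fields. Its curvature $\Omega(X)=\cR(X)_R-2w\langle F,X\rangle$ is divergence free. Put $C'=C+2w\mathcal L_\eta$ and $V=U_R-2wI(\xi)_R$. By \eqref{eq:i4},
\begin{align*}
C'\psi&=\big(D_aK^{ab}D_b+\{I_R^a,D_a\}+V\big)\psi,\\
C'D\psi&=\big(D_aK^{ab}D_b+\{\hat I^a,D_a\}+V+U_L+W'\big)D\psi,
\end{align*}
where $W'=W-4w(FK)_L$. By \eqref{eq:i2}, the entries of $W'$ in the left index are
\[
W'(u,v)=2\Omega(u\wedge Kv)+2(\nabla_uI)(v)_R,
\]
and they are skew in $u,v$.

Commute $D_c$ through the terms of $C'\psi$. The second derivatives of $\psi$ cancel by the first identity in \eqref{eq:i1}. The first derivatives cancel by the second one and the formula for $W'$. There remains $u\cdot(DC'-C'D)\psi=Y(u)\psi$, with
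\[
Y(u)=\tfrac12(\nabla_iW')(u,e_i)-\Omega\big(I(e_i)u\wedge e_i\big)+\{I(e_i)_R,\Omega(u\wedge e_i)\}+\nabla_uV .
\]
In the first term use $W'(u,e_i)=-W'(e_i,u)$. The first two terms then add up to
\[
-\Omega\big(e_i\wedge(\nabla_iK)u+I(e_i)u\wedge e_i\big)-(\nabla^2I)(u)_R,
\]
which vanishes by \eqref{eq:i3} and \eqref{eq:int}. The last two terms cancel by \eqref{eq:i5} and \eqref{eq:i4}. So $C'$ commutes with $D$, and so does $C$.

Exchanging the two indices and changing $w$ to $-w$ preserves $C$, which gives commutation with $\bar D$. The formal adjoint of $C$ is $C$ with $w$ changed to $-w$, which gives commutation with the divergences. The same proof applies to $H$, with $K=1$, $I=U=0$, $W=2\cR$ and $N=F$.

If a field lacks one of the indices, then $H$ is a divergence of a gradient plus a multiple of $\mathcal L_\xi$. Hence $[H,C]=0$ on scalars and vectors. On two-tensors the terms of order three and two in $[H,C]$ are those of the scalar case, which vanish, plus the action of
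\[
4\cR(k\wedge Kk)+4(\nabla_kI)(k)
\]
at the covector $k$. This is zero by \eqref{eq:i2}. Thus Lemma~\ref{lem:five} applies to $[H,C]$, and there are no five-forms in four dimensions.
\end{proof}

Lemmas~\ref{lem:ve} and \ref{lem:comm} prove part~1 of Theorem~\ref{thm:main}.

\section{Separability for arbitrary charges}

In this section $\psi$ is a scalar, a left or right vector, or a two-tensor on the Kerr spacetime. It has $l=1$, $4$ or $16$ frame components, and we put $d=0$, $\frac12$ or $2$, respectively. All variables and parameters may be complex. We study the system
\begin{equation}\label{eq:sys}
\Box\psi=0,\qquad C\psi=\lambda\psi .
\end{equation}
On modes, the only second derivative in $C+r^2\Box$ is $\Delta\partial_r^2$, and the only one in $y^2\Box-C$ is $\partial_\theta^2$. The coefficients are rational in $r,\sqrt\Delta,y,\sin\theta$.

\begin{lemma}\label{lem:finite}
Where $\Sigma\Delta\sin\theta\neq0$, system \eqref{eq:sys} is equivalent to two compatible linear ordinary systems, one in $r$ and one in $y$, for $(\psi,\psi_r,\psi_y,\psi_{ry})$. In particular it has $4l$ independent local solutions.
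\end{lemma}
\begin{proof}
The two combinations above express $\psi_{rr}$ and $\psi_{yy}$ by lower derivatives, and one differentiation closes the systems. It remains to show that all initial values occur.

On solutions of $\Box\psi=0$ we have $C=C-y^2\Box$. After eliminating $\psi_{rr}$, the operator $C$ therefore acts on the Cauchy data $(\psi,\psi_r)$ at fixed $r$ by a second order operator $\cA(r)$ in $\theta$. Its leading coefficient is triangular and invertible. Solve the ordinary equation $(\cA(r_0)-\lambda)(\psi,\psi_r)=0$, and extend its $4l$ solutions by the Cauchy--Kovalevskaya theorem for $\Box$. Then $(C-\lambda)\psi$ is killed by $\Box$ and has zero Cauchy data, so it vanishes.
\end{proof}

The only singular curve which involves both variables is $\Sigma=0$. It turns out to be an apparent singularity.

\begin{lemma}\label{lem:log}
For every solution of \eqref{eq:sys}, the components of $\Sigma^d\psi$ extend holomorphically to the points of $\Sigma=0$ at which $r\Delta\sin\theta\neq0$.
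\end{lemma}
\begin{proof}
By symmetry it is enough to treat $\zeta=0$. We use the coordinates $(\zeta,y)$. The curve is non-characteristic for $\Sigma\Box$, since on it $\Sigma n^2=\Sigma\xi^2=2Mr\neq0$.

The tensors $K+r^2$ and $K-y^2$ are $O(\zeta)$. By \eqref{eq:Gamma} and \eqref{eq:i2}, the coefficients of first derivatives in $C+r^2\Box$ and $y^2\Box-C$ are $O(\zeta^{-1})$, and the terms of order zero are $O(\zeta^{-2})$. Hence the system for $(\psi,\zeta\psi_r,\zeta\psi_y,\zeta^2\psi_{ry})$ has at most simple poles along the curve. Its solutions have at most power growth and span a finite dimensional space, so they are moderate. From now on we use only that $\psi$ is a moderate solution of $\Box\psi=0$.

Let $\nabla'$ be the connection with matrix $\Gamma^0+\Gamma^-$. The operators $\sqrt\Sigma\,\nabla'_{e_a}$ and $\Sigma\nabla'^2$ are holomorphic at $\zeta=0$. A moderate solution of a holomorphic system with a non-characteristic curve is holomorphic across it. This settles the scalar case.

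\emph{Vectors.} Write the tangent bundle as $S_+\otimes S_-$. Let $\mathsf D$ be the Dirac operator twisted by the second factor and by $w\xi$. On left vectors the Lichnerowicz formula reads
\[
\Box=\mathsf D^2-4wF_-+\mathrm{const}.
\]
On $S_-$-valued fields $\mathsf D$ equals the operator $\mathsf D'$ formed with $\nabla'$. On $S_+$, the action of $J_j$ followed by Clifford multiplication by $J_jn$ is Clifford multiplication by $n$. So \eqref{eq:Gamma} gives $\mathsf D=\zeta^{-1/2}\mathsf D'\zeta^{1/2}$ there, as in \cite{Cha}.

Hence $(\zeta^{1/2}\psi,\mathsf D\psi)$ satisfies a holomorphic first order system for which the curve is non-characteristic. Thus $\zeta^{1/2}\psi$ is holomorphic. Moreover, solutions exist with any prescribed holomorphic value of $\zeta^{1/2}\psi$ on the curve. Right vectors are treated in the same way.

\emph{Two-tensors.} The operators $\Theta_j=J_j\otimes J_j$ are commuting involutions, with $\Theta_1\Theta_2=\Theta_3$ and $\hat J_j^2=2\Theta_j-2$. Let $\Pi$ project on their joint eigenspace $(1,-1,-1)$. Put $\Pi'=1-\Pi$ and $\pi=\frac12(1-\Theta_1)$. Then
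\[
\sum_j\hat J_j^2=-8(\Pi+\pi),\qquad
\Pi'\hat J_2\Pi'=\Pi'\hat J_3\Pi'=\Pi'(J_{1L}-J_{1R})\Pi'=0 ,
\]
and the self-dual part of $2\cR$ acts as $\Psi(2\pi-4\Pi)$. From \eqref{eq:Gamma} and $\mathcal L_\xi=T$ we get
\begin{align*}
\nabla^2&=\nabla'^2+\zeta^{-1}\hat J_1\nabla'_\xi+E-2\xi^2\zeta^{-2}(\Pi+\pi),\\
\nabla'_\xi&=T+\hat F_-+\tfrac12(\Psi\zeta-\xi^2/\zeta)\hat J_1 .
\end{align*}
Here $E$ is linear in $\hat J_2,\hat J_3$. The operator $\zeta\Sigma E$ is holomorphic, and it does not contain $\partial_\zeta$ because $J_jn\cdot n=0$. Since $\hat J_1^2=-4\pi$, all terms with $\pi$ cancel in $H$. We conclude that
\begin{equation}\label{eq:ind}
\Sigma\,\Pi'\Box\,\Pi'\ \text{is holomorphic},\qquad
\Sigma\Box=2Mr\,(\partial_\zeta^2-6\Pi\zeta^{-2})+\cdots,
\end{equation}
where the omitted terms lower the order in $\zeta$ by at most one. So the leading term of a non-zero moderate solution has no logarithm. Either its exponent is $-2$ or $3$ and it lies in the range of $\Pi$, or its exponent is $0$ or $1$ and it lies in the range of $\Pi'$.

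By \eqref{eq:Gamma}, to leading order,
\begin{equation}\label{eq:lead}
\begin{aligned}
D(\zeta^\rho v)&\sim\zeta^{\rho-1}(\rho+\tfrac12-2\Pi)(n\otimes v),\\
D\cdot(\zeta^\rho\gamma)&\sim\zeta^{\rho-1}\big((\rho+2\Pi)\gamma\big)(n,\cdot).
\end{aligned}
\end{equation}
The projector $\Pi$ has rank four, and $(\Pi(n\otimes v))(n,\cdot)=\frac14n^2v$. Hence $v\mapsto\Pi(n\otimes v)$ is onto its range, and contraction with $n$ is injective on that range.

Take $\rho=-\frac12$ in the first formula of \eqref{eq:lead}, and note that $n$ has order $\zeta^{-1/2}$. We see that the term $\zeta^{-2}$ of $\psi$ can be removed by subtracting the gradient of a vector solution, and this gradient is meromorphic. The remainder starts at order $0$ or later. Its $\Pi$ part starts at order $1$ or later.

By the first statement in \eqref{eq:ind}, no logarithm arises at the resonant order $1$. The next resonance is at order $3$. So the variation of $\psi$ around the curve, which is again a solution, either vanishes or starts with $\zeta^3$ in the range of $\Pi$. Its divergence is zero by the vector case. The second formula of \eqref{eq:lead} excludes the latter possibility. Thus $\psi$ is single valued, with a pole of order at most two.
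\end{proof}

Regularity along such a curve is also used, for a different background, in \cite{Santos}.

\begin{lemma}\label{lem:prod}
For every solution of \eqref{eq:sys}, the components of $\Sigma^d\psi$ are finite sums of products $R(r)S(y)$. The same holds if $C-\lambda$ is replaced by a power of it.
\end{lemma}
\begin{proof}
Let $\mathsf F(r,y)$ be a fundamental matrix of the systems of Lemma~\ref{lem:finite}, written for $\Sigma^d\psi$. Fix $y_0\in(0,a)$, and for $y$ near $y_0$ put
\[
\mathsf G(r,y)=\mathsf F(r,y)\mathsf F(r,y_0)^{-1}.
\]
This is the transport matrix of the system in $y$ at fixed $r$. So it is single valued and holomorphic on the Riemann surface of $\sqrt\Delta$, away from $\Delta=0$, from $r=\infty$ and from small discs around $r=\pm\rmi y_0$. We examine these three places.

In the discs $\mathsf F$ is holomorphic by Lemma~\ref{lem:log}. Hence $\mathsf G$ has only poles of bounded order at their centres.

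At a root of $\Delta$ we have $\nabla_{e_0}=O(\Delta^{-1/2})$ and $\nabla_{e_1}=O(\Delta^{1/2})\partial_r+O(1)$. All other ingredients of $H$ and $C$ are holomorphic in $\sqrt\Delta$. So the radial system for $(\psi,\Delta\psi_r,\psi_y,\Delta\psi_{ry})$ is Fuchsian, and $\mathsf G$ again has a pole of bounded order.

As $r\to\infty$, the operators $\nabla_{e_0}$, $\nabla_{e_1}$, $r\nabla_{e_2}$, $r\nabla_{e_3}$ have bounded coefficients. We have
\[
I(v)=-\iota_\xi(h\wedge v)-\iota_v(h\wedge\xi).
\]
It follows that $I(e_0)$, $I(e_1)$, $I(e_2)/r$ and $I(e_3)/r$ are bounded. So are $U$, $W$, $N$ and $\xi\cdot\eta$. Thus $H$ and $C$ have bounded coefficients. The system in $y$ is then bounded, and so is $\mathsf G$.

The entries of $\mathsf G(\cdot,y)$ therefore lie in one finite dimensional space of meromorphic functions on a compact Riemann surface. For a basis $f_j$ of this space,
\begin{equation}\label{eq:prod}
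\mathsf F(r,y)=\sum_j\mathsf G_j(y)\,f_j(r)\,\mathsf F(r,y_0).
\end{equation}
All bounds are locally uniform in $\lambda$, so \eqref{eq:prod} can be differentiated in $\lambda$. By a dimension count, these derivatives span the solutions killed by powers of $C-\lambda$.
\end{proof}

We now identify the factors. Put $\kappa=T(r^2+a^2)+\rmi am$, and let $q_\pm$ be constant vectors orthogonal to $e_0,e_1$ with $q_\pm^2=-\mu_\pm^2$. Define
\begin{equation}\label{eq:master}
\begin{aligned}
\mathsf T={}&\partial_r\Delta\partial_r-\frac{(\kappa+(r-M)\hat\beta)^2}{\Delta}+\hat\beta^2+4Tr\hat\beta-2w(r-M)(\beta_L-\beta_R)\\
&+(T^2-p^2)r^2+w^2(2Mr-a^2)+2\sqrt\Delta\,\big[(e_0\wedge q_+)_L+(e_0\wedge q_-)_R\big].
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:master}
Let $p\neq0$. The coefficients of $y^{-1}\rme^{\pm\rmi py}$ at $y=\infty$ identify the solutions of \eqref{eq:sys} with pairs of solutions of $\mathsf TR=\lambda R$. Here $q_\pm=pe_3-\rmi(T\mp w)e_2$, taken once for each sign of $p$. The radial factors in \eqref{eq:prod} are linear combinations of the components of $R$ and $R'$, with coefficients rational in $r,\sqrt\Delta$. On leading coefficients, $D$ and $\bar D$ act as multiplication by the null five-vectors
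\[
P_\pm=pe_2+\rmi(T\mp w)e_3+\mu_\pm e_z ,
\]
and the divergences act as contraction with them.

The same statements hold for the leading coefficients at $r=\infty$ and the angular factors, after a constant change of frame. The operator is then $\mathsf T$ with $M=0$ and $r=\rmi y$.
\end{lemma}
\begin{proof}
Choose the branches $\sqrt\Sigma\sim y$ and $a\sin\theta\sim\rmi y$. By \eqref{eq:Gamma} and \eqref{eq:level},
\[
\Box=-(\partial_y^2+2y^{-1}\partial_y+p^2)+O(y^{-2}).
\]
As in the previous proof, $C$ has bounded coefficients. After eliminating $\psi_{rr}$, Theorem~\ref{thm:asym} applies to $f=(\psi,\psi_r)$.

Put $L_A=-\rmi e_A\wedge e_2$ for $A=0,1$. On the term $y^{-1}\rme^{\rmi py}$, formulae \eqref{eq:Gamma} and \eqref{eq:data} give the limits
\begin{gather*}
y\nabla_{e_0}\to\frac{\kappa+(r-M)\hat\beta}{\sqrt\Delta}+\hat L_0,\quad
y\nabla_{e_1}\to\sqrt\Delta\,\partial_r+\hat L_1,\quad
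\nabla_{e_2}\to p,\quad\nabla_{e_3}\to\rmi T,\\
I(e_A)/y\to-L_A,\quad I(e_2)\to\sqrt\Delta\,e_0\wedge e_3,\quad
I(e_3)\to-2\rmi r\beta-\sqrt\Delta\,e_0\wedge e_2,\\
\xi\to-\rmi e_3,\quad N\to(r-M)\beta-\rmi\sqrt\Delta\,e_0\wedge e_2,\quad
\xi\cdot\eta\to2Mr-a^2,\\
\hat U+W\to\hat L_1^2-\hat L_0^2+\hat\beta^2 .
\end{gather*}
In \eqref{eq:C} the terms with $\hat L_A$ cancel, and what remains is \eqref{eq:master}. So the leading coefficients solve $\mathsf TR=\lambda R$, and the correspondence is bijective by Theorem~\ref{thm:asym}. The limits of the gradients and divergences are read from the same list.

The map from the initial values at $(r,y_0)$ to the leading coefficients is a limit of constant combinations of rows of $\mathsf G(r,y)$. So it is rational in $r,\sqrt\Delta$, and so is its inverse.

At $r=\infty$ we apply Theorem~\ref{thm:asym} with $c=M(4T^2-\mu_+^2-\mu_-^2)$. Now $L_A=e_A\wedge e_1$ for $A=2,3$, and on the term with $\rme^{pr}$,
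\begin{gather*}
\nabla_{e_0}\to T,\quad\nabla_{e_1}\to p,\quad r\nabla_{e_2}\to\partial_\theta+\hat L_2,\\
r\nabla_{e_3}\to aT\sin\theta+\frac{\rmi m-\hat\varrho\cos\theta}{\sin\theta}+\hat L_3,\\
I(e_0)\to2y\varrho+a\sin\theta\,e_1\wedge e_3,\quad I(e_1)\to a\sin\theta\,e_0\wedge e_3,\quad I(e_A)/r\to L_A,\\
N\to-y\varrho-a\sin\theta\,e_1\wedge e_3,\quad\xi\cdot\eta\to-a^2,\quad
\hat U+W\to-\hat L_2^2-\hat L_3^2-\hat\varrho^2 .
\end{gather*}
The result is \eqref{eq:master} with $M=0$ and $r=\rmi y$, in which $e_0$, $e_1$, $q_\pm$ are replaced by $\rmi e_3$, $-e_2$, $\rmi(pe_0-(T\mp w)e_1)$. The rest of the argument, including the proof of Lemma~\ref{lem:prod}, is unchanged when $r$ and $y$ are exchanged.
\end{proof}

\section{Decoupling in the Kerr--Sen case}

Let $\delta_+=\alpha$, $\delta_-=0$, $k=0$ and $\omega\neq0$. Consider the solutions of \eqref{eq:ve} with $\gamma_{Az}=0$ whose components satisfy \eqref{eq:sys}. Let $\cV_\lambda$ be their quotient by the gauge perturbations whose parameters satisfy \eqref{eq:sys} and $\bar\epsilon_z=0$. We first check that no other gauge modes matter.

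\begin{lemma}\label{lem:gauge}
Let $\alpha\neq0$. If such a solution is generated by any mode $\Xi$ with $\bar\epsilon_z=0$, then it is zero in $\cV_\lambda$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:comm}, the parameters $\Box\Xi$ and $(C-\lambda)\Xi$ generate the zero perturbation. The vector part of such a parameter is a Killing field which preserves $\Phi$ and $|\rmd\Phi|^2$.

By \eqref{eq:X}, $\rme^{-2\Phi}=1+2br/\Sigma$. Along a level curve of $r/\Sigma$, the function $|\rmd\Phi|^2$ is unbounded as $r,y\to0$. So these two algebraic functions are independent, and the field is tangent to the orbits of $t,\varphi,z$. Along these orbits the Killing equation says that its symmetric product with $m\,\rmd\varphi-\omega\,\rmd t$ vanishes. So the field is zero.

The form part is then closed, and hence exact because $\omega\neq0$. Thus $\Box\Xi=\rmd\chi_1$ and $(C-\lambda)\Xi=\rmd\chi_2$ for scalar modes $\chi_1,\chi_2$. The parameter $\rmd\chi$ has components $(D\chi,-\bar D\chi)$, so $(C-\lambda)\chi_1=\Box\chi_2$. As in Lemma~\ref{lem:finite} we can solve $\Box\chi=\chi_1$, $(C-\lambda)\chi=\chi_2$. Then $\Xi-\rmd\chi$ satisfies \eqref{eq:sys} and generates the same solution.
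\end{proof}

By Lemma~\ref{lem:master}, equations \eqref{eq:ve} become algebraic conditions on the leading coefficients:
\[
\gamma(P_+,\cdot)=c_1P_-,\qquad \gamma(\cdot,P_-)=c_2P_+,\qquad 2\sigma=c_1+c_2 .
\]
The scalars $c_1,c_2$ are removed by \eqref{eq:gauge}. So $\cV_\lambda$ consists of two copies of the solutions of $\mathsf TR=\lambda R$ with values in
\[
(P_+^\perp/P_+)\otimes(P_-^\perp/P_-).
\]
The first factor is formed in five dimensions, and has the basis $e_0\pm e_1$, $q_+$ when $\alpha\ne0$. The second is formed in four dimensions, and has the basis $e_0+se_1$, $s=\pm1$. Hence $\dim\cV_\lambda=2\cdot2\cdot6=24$. Together with Lemmas~\ref{lem:prod} and \ref{lem:gauge}, this proves part~2 of Theorem~\ref{thm:main}.

Since $\mu_-=0$, the vector $q_-$ is parallel to $P_-$, and $e_0\wedge q_-$ acts trivially on the second factor. So we may fix $s$ and write
\[
R=\big(R_+(e_0+e_1)+R_-(e_0-e_1)+R_0q_+\big)\otimes(e_0+se_1).
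\]
For $j=\pm1$ put $\cD_j=\sqrt\Delta\,(\partial_r-jQ/\Delta)$ and $\cD_j^*=(\partial_r+jQ/\Delta)\sqrt\Delta$. Put also
\[
\mathsf O_0=\partial_r\Delta\partial_r-\frac{Q^2}\Delta+\mu^2x^2-\Lambda,\qquad
\mathsf O_j=\cD_j\cD_j^*+jQ'+\mu^2x^2-\Lambda .
\]
Substituting $\kappa=Q+w\Delta-s(r-M)$ in \eqref{eq:master} turns $\mathsf TR=\lambda R$ into
\begin{equation}\label{eq:trip}
\mathsf O_jR_j=\mu^2\sqrt\Delta\,R_0,\qquad \mathsf O_0R_0=-2\sqrt\Delta\,(R_++R_-).
\end{equation}
We decouple this system by the ansatz used for vector fields in \cite{Lun,FKKS}. Define
\[
(\cK R)_j=j\big(xR_j+\tfrac12\cD_jR_0\big),\qquad
(\cK R)_0=\mu^{-2}\big(\cD_+^*R_+-\cD_-^*R_--\tau R_0\big).
\]

\begin{lemma}\label{lem:dec}
Let $\nu$ be a root of \eqref{eq:cubic}, and let $R_0$ solve \eqref{eq:ode}. Put
\[
R_j=-\frac{\cD_jR_0}{2(x-j\nu)} .
\]
Then $R$ solves \eqref{eq:trip} and $\cK R=\nu R$. If the roots are simple, these solutions span all solutions of \eqref{eq:trip}.
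\end{lemma}
\begin{proof}
With these $R_j$, the last equation in \eqref{eq:trip} is exactly \eqref{eq:ode}, and $(\cK R)_j=\nu R_j$. Apply $\cD_j^*$ to $(x-j\nu)R_j=-\frac12\cD_jR_0$ and use that last equation. This gives
\[
(x-j\nu)\cD_j^*R_j=\sqrt\Delta\,R_{-j}+\tfrac12(\mu^2x^2-\Lambda+jQ')R_0 .
\]
We also have $(x-\nu)R_+-(x+\nu)R_-=QR_0/\sqrt\Delta$ and $xQ'-Q=\tau x^2-Q_0$. Therefore
\[
(x^2-\nu^2)(\cD_+^*R_+-\cD_-^*R_-)=\big((\tau+\mu^2\nu)x^2-\Lambda\nu-Q_0\big)R_0 .
\]
By \eqref{eq:cubic} the right side is $(\tau+\mu^2\nu)(x^2-\nu^2)R_0$. So $(\cK R)_0=\nu R_0$.

Now apply $\mathsf O_j$ to the same relation, and use
\[
\mathsf O_j\cD_j=\cD_j\mathsf O_0-2(j\tau+\mu^2x)\sqrt\Delta .
\]
We obtain
\[
(x-j\nu)\big(\mathsf O_jR_j-\mu^2\sqrt\Delta\,R_0\big)=j\mu^2\sqrt\Delta\,\big(\nu R_0-(\cK R)_0\big)=0 .
\]
Three distinct roots give three eigenspaces of dimension two, and \eqref{eq:trip} has order six.
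\end{proof}

The cubic \eqref{eq:cubic} does not contain $M$, so it serves for the angular system as well. The radial and angular versions of $\cK$ thus define two endomorphisms $\cK_r$ and $\cK_y$ of $\cV_\lambda$ with the same eigenvalues. Part~3 of Theorem~\ref{thm:main} follows from the next lemma.

\begin{lemma}
$\cK_r=\cK_y$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:master}, the spaces $\cV_\lambda$ form a holomorphic bundle over the complex parameters $\alpha,m,\lambda$ and $\omega\neq0$. This includes $\alpha=0$, where the class of $q_+/\mu$ becomes a multiple of $e_z$. In the unknowns $R_\pm,\mu R_0$ the operator $2w\cK$ is holomorphic at $\alpha=0$. So it suffices to prove the equality on an open set of parameters near $\alpha=0$.

At $\alpha=0$ the operator $2w\cK$ equals $-js$ on $R_j$ and $\frac12$ on $\mu R_0$. So both $2w\cK_r$ and $2w\cK_y$ equal $-1$ on gravitational perturbations of Kerr, $\frac12$ on Maxwell fields, and $1$ on the two scalar fields. On these three subspaces the eigenvalue $j'$ of $\hat\beta$ has modulus $2$, $1$ and $0$, and
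\[
\mathsf T=\partial_r\Delta\partial_r-\frac{(\kappa+j'(r-M))^2}\Delta+j'^2+4Tj'r .
\]

Let $\rme^{\pm2\pi\rmi\ell}$ be the multipliers of this equation along a large circle, and assume $2\ell\notin\Z$. For $T=0$ we have $\lambda=\ell(\ell+1)$. One solution is
\[
(r-M)^\ell\Big(1-\frac{\rmi amj'}{\ell(r-M)}+\cdots\Big),
\]
and the other has $-1-\ell$ in place of $\ell$. Also $\partial\mathsf T/\partial T=2j'(r-M)-2\rmi am+O(1/r)$. First order perturbation theory on the circle gives
\[
\lambda=\ell(\ell+1)-2\rmi amT\Big(1+\frac{j'^2}{\ell(\ell+1)}\Big)+O(T^2).
\]
So for generic $\lambda$, $m\neq0$ and small $T\neq0$, the values of $\cos2\pi\ell$ on the three subspaces are disjoint. This holds for $M=0$ too.

Let $\mathsf M_r$ and $\mathsf M_y$ be the monodromies of $\cV_\lambda$ along large circles in $r$ and in $y$. They commute by Lemma~\ref{lem:prod}. For small $\alpha$ the spectrum of each of the operators
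\[
2w\cK_r,\qquad \mathsf M_r+\mathsf M_r^{-1},\qquad \mathsf M_y+\mathsf M_y^{-1},\qquad 2w\cK_y
\]
consists of three separated groups. Neighbours in this list commute, and their spectral projectors agree at $\alpha=0$. Commuting projectors which are close to each other are equal. Hence $\cK_r$ and $\cK_y$ have the same three eigenspaces, with the same root $\nu$ on each.
\end{proof}

\begin{remark}
The operator $\mathsf T$ displayed in this proof is Teukolsky's radial operator, and for $M=0$, $r=\rmi y$ it is his angular operator. The three roots of \eqref{eq:cubic} thus continue the gravitational, electromagnetic and scalar modes of Kerr to non-zero charge.
\end{remark}

\section{Completeness of the separated modes}

It remains to prove part~4 of Theorem~\ref{thm:main}. Let $(\gamma,\sigma)$ be a smooth mode solution on a shell. We first fix the gauge. Put
\[
\bar v=D\cdot\gamma-\bar D\sigma,\qquad v=\bar D\cdot\gamma-D\sigma,
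\]
so that $D\cdot v=\bar D\cdot\bar v$.

On modes we may replace the term $-a^2\partial_\varphi^2/\Delta$ of $\Sigma\Box$ by $a^2m^2/\Delta$. The resulting operator is elliptic on the shell, analytic, and axially symmetric. By Malgrange's theorem there are smooth modes with $\Box\epsilon=-v$ and $\Box\bar\epsilon=-\bar v$. In the Kerr--Sen case $\bar v_z=0$, and we take $\bar\epsilon_z=0$.

The function $\chi=D\cdot\epsilon-\bar D\cdot\bar\epsilon$ satisfies $\Box\chi=0$. After adding \eqref{eq:gauge} we have $\bar v=\frac12\bar D\chi$ and $v=-\frac12D\chi$. Equations \eqref{eq:ve} now give
\[
\Box\gamma=D\bar v+\bar Dv=0,\qquad \Box\sigma=\bar D\cdot\bar v=0 .
\]

Write $\Box\psi=0$ as $\mathbf u'=\mathsf B(r)\mathbf u$ for the Cauchy data $\mathbf u=(\psi,\psi_r)$ on the sphere. Recall that $C$ acts on these data by an operator $\cA(r)$. The principal part of $y^2\Box-C$ is the Laplacian of the round sphere. Hence, on $H^1\oplus L^2$, the operator $\cA(r)$ is the positive Laplacian plus a perturbation of order one. Keldysh's theorem applies to its adjoint. So $\cA(r)$ has discrete spectrum, its Riesz projectors are smoothing operators of finite rank, and a vector killed by all of them is zero.

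The identity $[\Box,C]=0$ says that $\cA'=[\mathsf B,\cA]$. The resolvent then satisfies the same equation on smooth data, and so does the Riesz projector $\mathsf P(r)$ of any contour which avoids the spectrum. Consequently the traces of $\cA^j\mathsf P$ are constant, and the spectrum does not depend on $r$. Moreover, for each eigenvalue $\lambda$, the data $\mathsf P_\lambda\mathbf u$ again solve $\mathbf u'=\mathsf B\mathbf u$. They define a smooth mode $\psi_\lambda$ which is killed by $\Box$ and by a power of $C-\lambda$. If all the $\psi_\lambda$ vanish, then $\psi=0$.

By Lemma~\ref{lem:comm}, gradients and divergences induce differential operators on Cauchy data which intertwine the operators $\cA(r)$. Hence they intertwine the projectors. So each $(\gamma_\lambda,\sigma_\lambda)$ solves the variational equations \eqref{eq:ve}, and it has the product form by Lemma~\ref{lem:prod}. This completes the proof of Theorem~\ref{thm:main}.

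\end{document}
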